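# A short proof of prime decomposition for 2-string links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Blair–Burke–Koytcheff prime decomposition theorem for 2-string links, including the exact rule for reordering factors. Adding a third strand turns a string link into a θ-curve. Existence then follows from an Euler characteristic count, and uniqueness from a single surgery on spheres.

## 1. Introduction

### The theorem

Fix points $x_1,x_2$ in the interior of a disc $D$, and let $I=[0,1]$. A *2-string link* is a pair of disjoint proper arcs in $D\times I$ running from $\{x_1,x_2\}\times0$ to $\{x_1,x_2\}\times1$, up to isotopy fixing the boundary. It is *pure* if each strand joins some $(x_j,0)$ to $(x_j,1)$. Stacking makes the 2-string links a monoid $\mathcal L$, and the pure ones form a submonoid $\mathcal P$. The *braids* are the powers of the half twist $\sigma$. A string link is *prime* if it is neither a braid nor a product of two non-braids.

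Let $w(L)$ be the signed number of crossings between the two strands, both oriented upwards. Then $w:\mathcal L\to\mathbb Z$ is a homomorphism, $w(\sigma)=1$, and $\mathcal P=w^{-1}(2\mathbb Z)$. Put $\mathcal L_0=w^{-1}(0)$. Call $L\in\mathcal L_0$ *knot-like* if either

- it is the trivial string link with a knot tied in one strand (a *split* link), or
- its strands are the sides of an embedded band running from $D\times0$ to $D\times1$ (a *one-strand cable*).

**Theorem** (Blair–Burke–Koytcheff [BBK]).

1. *Every $L\in\mathcal L$ can be written as $P_1\cdots P_m\sigma^r$, where $m\ge0$, $r\in\mathbb Z$, and the $P_j\in\mathcal L_0$ are prime.*
2. *The integers $m$ and $r$ are determined by $L$. The sequence $P_1,\dots,P_m$ is unique up to exchanges of two adjacent terms of which at least one is knot-like.*
3. *The units of $\mathcal L$ are the braids. The centre of $\mathcal P$ is generated by $\sigma^{\pm2}$ and the knot-like links.*

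This covers all factorizations $L=L_1\cdots L_m$ into primes, pure or not. Indeed, put $r_j=w(L_1\cdots L_j)$ and $P_j=\sigma^{r_{j-1}}L_j\sigma^{-r_j}$. Then $P_j\in\mathcal L_0$ is prime and $L=P_1\cdots P_m\sigma^{r_m}$. So prime decompositions exist and are unique up to multiplying by units and reordering central factors, which is the main result of [BBK] (Theorem 4.1 and Corollary 4.6 there). Here "central" must mean central in $\mathcal P$, as in [BBK, Corollary 3.15], because conjugation by $\sigma$ moves a knot from one strand to the other.

### Previous proofs

The proof in [BBK] obtains existence from the Freedman–Freedman finiteness theorem for incompressible surfaces, and identifies the units using a theorem of Waldhausen. It finds the centre by a case analysis of pairs of discs. It then proves uniqueness in four stages, which also use Schubert's unique factorization of knots.

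Tarkaev [T] treats any number of strands in a thickened surface, using the Freedman–Freedman theorem and the Diamond Lemma. His theorem does not say which reorderings occur.

For θ-curves, prime decomposition is due to Motohashi [Mo] in $S^3$, and to Matveev and Turaev [MT] in more general 3-manifolds. Combined with Lemma 4 below, [MT] gives the shortest route to the Theorem that I know of in the literature. That proof uses:

- a Kneser-type finiteness theorem and a Diamond Lemma, both quoted from [HM];
- a case analysis producing essential "mediator" spheres;
- two lemmas comparing prime knots with prime θ-curves.

### What is new

The contribution is the proof. It uses none of the results or ingredients just listed, and has three parts.

- **Existence (§3).** We count genus and punctures of spanning surfaces. This gives a superadditive invariant that vanishes only on the trivial θ-curve. One lemma thus replaces both the finiteness theorem and the theorem on units.
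- **Uniqueness (§4).** We allow all spheres with at most three punctures, and keep both spheres produced by a surgery. The region between the old and new spheres always carries a planar graph. So we never have to decide whether a sphere is essential, and all types of factor are treated together. Schubert's theorem is not needed.
- **Translation (§5).** With a third strand, a one-strand cable is just a knot tied in that strand. Cables therefore need no separate argument.

Several ideas are borrowed. Section 3 is modelled on Schubert's additivity of knot genus [S], with punctures counted as in the Thurston norm. Section 4 follows the pattern of Hatcher's proof of uniqueness for 3-manifolds [H, §1.1]; Melikhov [Me] argues similarly for connected sums of links. The set-up of §2 follows [W] and [MT]. The analogue of Lemma 4 for cobordism classes appears in [C].

### Tools

We work in the PL category, which gives the same classification of string links as the smooth one. We use general position, uniqueness of regular neighbourhoods, the existence of Seifert surfaces, and the following textbook facts [H, RS, FM].

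- **(A)** A closed connected surface in $S^3$ separates it. A 2-sphere bounds a ball on each side.
- **(B)** A homeomorphism of a ball that fixes the boundary pointwise is isotopic to the identity relative to the boundary.
- **(C)** The pure mapping class group of a sphere with three marked points is trivial. That of a disc with two marked points is generated by the boundary Dehn twist.

## 2. θ-curves

A *θ-curve* is a graph in an oriented 3-sphere with vertices $v_-,v_+$ and edges $e_0,e_1,e_2$, each directed from $v_-$ to $v_+$. We consider θ-curves up to homeomorphisms preserving orientations and labels.

To form the product $\alpha\beta$, remove small balls around $v_+\in\alpha$ and $v_-\in\beta$. Glue the boundary spheres by an orientation-reversing map that matches the labelled points. By (C), this is well defined. It gives a monoid $\Theta$, whose identity $1$ is the suspension of three points in $S^2$. By (A), a θ-curve or knot lying in a 2-sphere is trivial. An element of $\Theta$ is *prime* if it is neither $1$ nor a product of two elements different from $1$.

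For an oriented knot $k$, let $\tau_i(k)$ be the trivial θ-curve with $k$ tied in $e_i$. Such θ-curves are called *knot-like*. A small knot can be slid along an edge, so both $\alpha\,\tau_i(k)$ and $\tau_i(k)\,\alpha$ equal $\alpha$ with $k$ tied in $e_i$. Hence knot-like θ-curves are central, and $\tau_i(k\#k')=\tau_i(k)\tau_i(k')$.

To *cut* along a sphere $S$ transverse to a graph, split $S^3$ along $S$ and attach a cone to each copy of $S$. Extend the graph by the cones on its intersection points with $S$. Cutting along a sphere that meets each edge once undoes a product. Cutting along a sphere that meets the graph in just two points of one edge undoes the tying of a knot.

## 3. Existence

Let $K_i=K_i(\alpha)$ be the knot formed by the two edges of $\alpha$ other than $e_i$. For a compact surface $F$ meeting the interior of $e_i$ transversely in $p(F)$ points, put
$$c(F)=1-\chi(F)+p(F).$$
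Let $c_i(\alpha)$ be the minimum of $c(F)$ over all such $F$ that are connected and orientable with $\partial F=K_i$. For these surfaces, $c(F)=2\,\mathrm{genus}(F)+p(F)\ge0$.

**Lemma 1.**

(a) $c_i(\alpha\beta)\ge c_i(\alpha)+c_i(\beta)$.

(b) $c_i(\alpha)=0$ *if and only if $\alpha=\tau_i(k)$ for some knot $k$.*

*Proof.* (a) Let $S$ be the sphere along which $\alpha$ and $\beta$ are glued, and let $x=S\cap e_i$. Among the surfaces that realize $c_i(\alpha\beta)$, are transverse to $S$ and miss $x$, choose $F$ with the fewest components of $F\cap S$. This intersection consists of an arc $a$, joining the two points of $K_i\cap S$, and some number $n$ of circles. Each circle bounds a disc in $S\setminus a$.

All these discs contain $x$. Otherwise, compress $F$ along an innermost disc missing $x$, and keep the component containing $K_i$. This lowers $n$ without raising the genus or $p$.

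Now cut along $S$. In each of the two cones, cap $a$ with the cone on $a$, and cap the circles with disjoint pushed-in copies of their discs. Each of these $2n$ discs meets $e_i$ once. We obtain orientable surfaces $F_\alpha$ and $F_\beta$, bounded by $K_i(\alpha)$ and $K_i(\beta)$, with
$$\chi(F_\alpha)+\chi(F_\beta)=\chi(F)+1+2n,\qquad p(F_\alpha)+p(F_\beta)=p(F)+2n.$$
Thus $c(F_\alpha)+c(F_\beta)=c(F)$.

Let $G$ be a closed component of $F_\alpha$ or $F_\beta$. Since $F$ is connected, $G$ contains one of the $2n$ discs, so $p(G)>0$. Since $G$ misses $K_i$, both vertices lie on the same side of $G$, so $p(G)$ is even. Therefore $p(G)\ge2\ge\chi(G)$, and discarding $G$ does not raise $c$. Discarding all closed components leaves two connected surfaces and proves (a).

(b) In $\tau_i(k)$, the knot $K_i$ bounds a disc missing the interior of $e_i$, so $c_i=0$.

Conversely, suppose $K_i(\alpha)$ bounds such a disc. Add a thin outer collar to the disc, turning it near each vertex so that it contains a short end segment of $e_i$. Thicken the resulting disc $E$ to a ball in which $E$ is properly embedded and which meets $\alpha$ only in $E$. The boundary of this ball meets $\alpha$ in two points of $e_i$. Cutting along it gives a knot $k$ and a θ-curve. The θ-curve lies in the sphere $E\cup\mathrm{cone}(\partial E)$, so it is trivial. Hence $\alpha=\tau_i(k)$. ∎

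**Corollary 2.** *If $\alpha\beta=1$, then $\alpha=\beta=1$. Every θ-curve is a finite, possibly empty, product of primes.*

*Proof.* The function $c_0+c_1$ is superadditive, takes nonnegative integer values, and vanishes at $1$. If it vanishes at $\alpha$, then $\alpha=\tau_0(k)$ and $K_1(\alpha)=k$ bounds a disc, so $\alpha=1$. This gives the first claim. The second follows by induction on $c_0+c_1$. ∎

## 4. Uniqueness

Let $M$ be the abstract monoid whose generators are the primes of $\Theta$, with the relations $pq=qp$ whenever $p$ is knot-like.

**Proposition 3.** *The natural map $M\to\Theta$ is an isomorphism.*

*Proof.* The map is onto by Corollary 2. Fix a θ-curve $\alpha\subset S^3$. We must show that all its prime factorizations give the same element of $M$.

**Systems of spheres.** All spheres will miss the vertices and be transverse to the edges. A sphere meets every edge an odd number of times if it separates the vertices, and every edge an even number of times otherwise. In particular,

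$$\text{no sphere meets }\alpha\text{ in exactly one point.}\tag{1}$$

A *system* is a finite set of disjoint spheres, each meeting $\alpha$ in at most three points. Such a sphere meets each edge once, or meets one edge twice, or misses $\alpha$.

Cutting along a system, one sphere at a time, produces *pieces*. Each piece $X$ is a 3-sphere containing a θ-curve $\beta$, or a knot $k$ coming from an edge $e_i$, or nothing. Its *value* $[X]\in\Theta$ is $\beta$, $\tau_i(k)$ or $1$, respectively. The three-point spheres are nested, and they order the θ-pieces from $v_-$ to $v_+$.

Adding a sphere to a system cuts one piece $X$ into two pieces $X',X''$. By §2,

$$[X]=[X'][X''].\tag{2}$$

If the sphere has three points, $X'$ and $X''$ are consecutive θ-pieces that replace $X$ in the order. Otherwise, we name them so that $X'$ is of the same kind as $X$ and takes its place, while $X''$ is a knot piece or an empty piece.

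Call a system $\Sigma$ *complete* if the value of every piece is prime or $1$. Its *word* $W(\Sigma)\in M$ is the product of the values of the θ-pieces, in order, and the values of the remaining pieces. The latter are central in $M$, so their order does not matter. A prime factorization $\alpha=p_1\cdots p_m$ gives a complete system with word $p_1\cdots p_m$. It therefore suffices to show that all complete systems have the same word.

**Two rules.** Let $\Sigma$ be complete.

*(Add) Every system containing $\Sigma$ is complete and has the same word.*

Add one sphere at a time. In (2), $[X]$ is prime or $1$. So one factor is $1$ and the other is $[X]$, by primality or by Corollary 2. If $[X]$ is prime, this letter either keeps its place in the word or passes to a knot piece. In the second case it is knot-like, hence central in $M$.

*(Delete) If $S\in\Sigma$ borders a piece of value $1$, then $\Sigma\setminus\{S\}$ is complete and has the same word.*

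By (2), the merged piece has the value of the other piece bordering $S$. So the smaller system is complete, and (Add) applies to it.

**The surgery.** Let $\Sigma$ and $\Sigma'$ be complete systems. After a small isotopy preserving $\alpha$, they meet transversely in circles that miss $\alpha$. We prove $W(\Sigma)=W(\Sigma')$ by induction on the number of circles. If there are none, (Add) gives
$$W(\Sigma)=W(\Sigma\cup\Sigma')=W(\Sigma').$$

Otherwise, take a sphere of $\Sigma'$ that meets $\Sigma$. The circles divide it into regions, at least two of which are discs. The sphere meets $\alpha$ at most three times, so one of these discs, $\Delta_0$, meets $\alpha$ at most once. The circle $\partial\Delta_0$ divides a sphere $S\in\Sigma$ into discs $\Delta_1$ and $\Delta_2$.

Let $N$ be a thin regular neighbourhood of $S\cup\Delta_0$, taken on the side of $S$ containing $\Delta_0$. Its boundary consists of $S$ and two spheres $S_1,S_2$, where $S_j$ is a parallel copy of $\Delta_0\cup\Delta_j$. We make two observations.

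*First, $\Sigma\cup\{S_1,S_2\}$ is a system.* Suppose that $S_1$, say, met $\alpha$ in four or more points. Then $\Delta_0,\Delta_1,\Delta_2$ would meet $\alpha$ in $1,3,0$ points, respectively. So $S_2$ would contradict (1).

*Second, the piece obtained from $N$ has value $1$.* The manifold $N$ is the complex $\Delta_0\cup\Delta_1\cup\Delta_2$ with collars attached along $\Delta_0\cup\Delta_1$ and $\Delta_0\cup\Delta_2$, and $\alpha$ runs along collar lines. So the piece is this complex with a cone attached to each of the three spheres $\Delta_j\cup\Delta_l$. Its graph consists of the cones on the points where $\alpha$ meets these spheres. Choose proper arcs $a_j\subset\Delta_j$, all with the same two endpoints, such that $a_j$ contains $\alpha\cap\Delta_j$. The cones on the three circles $a_j\cup a_l$ form a 2-sphere containing the graph. Hence the graph is trivial or empty.

Now add $S_1$ and $S_2$ to $\Sigma$, and then delete $S$. By the two rules, the result is a complete system with word $W(\Sigma)$. It meets $\Sigma'$ in one circle fewer: $\partial\Delta_0$ has disappeared, and each other circle on $S$ has been replaced by one parallel copy. This completes the induction. ∎

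## 5. Back to string links

Write $S^2=D\cup D_0$, where $D_0$ is a disc with centre $x_0$. Given $L\in\mathcal P$, add the strand $x_0\times I$ in $S^2\times I$ and cone off both boundary spheres. The result is a θ-curve $\theta(L)$, whose edge $e_j$ contains the strand starting at $x_j$. By construction, $\theta:\mathcal P\to\Theta$ is a homomorphism.

**Lemma 4.** *The map $(\theta,w):\mathcal P\to\Theta\times2\mathbb Z$ is an isomorphism. The resulting isomorphism $\mathcal L_0\cong\Theta$ matches knot-like links with knot-like θ-curves.*

*Proof.* Given a θ-curve, remove small balls around the vertices, and then a thin tube around the rest of $e_0$. The removed set is a ball, so by (A) what remains is a ball. Its boundary consists of an annulus and two discs, and the remaining parts of $e_1,e_2$ run from one disc to the other. We can therefore identify it with $D\times I$ containing a pure string link.

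By uniqueness of regular neighbourhoods, the θ-curve determines this ball, with its discs and strands, up to homeomorphism. Conversely, a homeomorphism between two such balls extends over the tubes and then over the vertex balls, by coning. Applied to $\theta(L)$, the construction returns $L$. It follows that $\theta$ is onto. It also follows that $\theta(L)=\theta(L')$ exactly when $L'=h(L)$ for an orientation-preserving homeomorphism $h$ of $D\times I$ that preserves each end disc and fixes the four endpoints.

One such homeomorphism is the map $\rho$ that rotates the slices $D\times\{s\}$ near the top through an angle increasing from $0$ to $2\pi$. It satisfies $\rho(L)=L\sigma^2$. On the boundary sphere it is the Dehn twist about the equator.

Apply (C) to the two end discs. It shows that, on the boundary sphere, any $h$ as above is isotopic to some $\rho^n$ relative to the four endpoints. Changing $h$ in a boundary collar, without changing $h(L)$, we may assume that $h=\rho^n$ on the boundary. Then (B) gives $h(L)=\rho^n(L)=L\sigma^{2n}$. So the fibres of $\theta$ are the sets $\{L\sigma^{2n}:n\in\mathbb Z\}$, and $w$ maps each of them bijectively to $2\mathbb Z$. This proves the first claim.

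For $j=1,2$, the trivial link with $k$ tied in strand $j$ maps to $\tau_j(k)$. A band between the two strands cones off to a disc bounded by $K_0$ and missing the interior of $e_0$. Conversely, removing the vertex balls from such a disc leaves a band, and the homeomorphisms $h$ carry bands to bands. By Lemma 1(b), the one-strand cables therefore correspond to the θ-curves $\tau_0(k)$. ∎

**Proof of the Theorem.** A factorization $L=AB$ of an element $L\in\mathcal L_0$ can be rewritten inside $\mathcal L_0$ as
$$L=(A\sigma^{-w(A)})(\sigma^{w(A)}B).$$
Taking $L=1$ and using Corollary 2 and Lemma 4, we see that every unit is a braid; braids are clearly units. The same rewriting shows that $P\in\mathcal L_0$ is prime in $\mathcal L$ exactly when $\theta(P)$ is prime in $\Theta$.

Every $L\in\mathcal L$ is uniquely of the form $L'\sigma^r$ with $L'\in\mathcal L_0$, namely with $r=w(L)$. Parts 1 and 2 are now Proposition 3 applied to $\theta(L')$. By Lemma 4, $\sigma^{\pm2}$ and the knot-like links are central in $\mathcal P$.

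It remains to show that they generate the centre. By Proposition 3 and Lemma 4, $\mathcal P$ is the direct product of three monoids:

- the infinite cyclic group generated by $\sigma^2$;
- the free commutative monoid on the knot-like primes;
- the free monoid on the other primes of $\Theta$.

A free monoid on at least two generators has trivial centre. So we only need two primes that are not knot-like.

At one crossing of the standard trefoil diagram, join the two branches by a vertical edge and label it $e_i$. In the resulting θ-curve, $K_i$ is a trefoil. The other two knots $K_j$ project to simple closed curves and are trivial. Now $K_j(\alpha\beta)=K_j(\alpha)\#K_j(\beta)$, and a sum of knots is trivial only if both summands are (apply Corollary 2 to their images under $\tau_0$). So some prime factor has $K_i$ knotted and the other two $K_j$ trivial. This prime is not knot-like, because a nontrivial knot-like θ-curve has two knotted $K_j$. The choices $i=0,1,2$ give three different such primes. ∎
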